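# Dynamics of weighted composition operators: the classification on Riemann surfaces and its failure in ℂ²

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the hypercyclic and the supercyclic weighted composition operators on every open Riemann surface. Every weakly hypercyclic one satisfies the Frequent Hypercyclicity Criterion, so it is mixing, chaotic and frequently hypercyclic. In finite genus weak supercyclicity already suffices, which proves a conjecture of Bès and Foster. In infinite genus there are supercyclic operators that are not hypercyclic, and we characterize them. We also construct an automorphism of ℂ² whose composition operator is hypercyclic but is not mixing, chaotic or frequently hypercyclic. This answers a question of Zając in the negative.

## 1. Introduction

Let $X$ be a connected Stein manifold of positive dimension, for instance an open Riemann surface. For a holomorphic map $\varphi:X\to X$ and a weight $\omega\in\mathcal O(X)$, consider
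$$T=C_{\omega,\varphi}:\mathcal O(X)\to\mathcal O(X),\qquad Tf=\omega\cdot(f\circ\varphi).$$
We write $C_\varphi$ when $\omega=1$, and $\varphi^n$ for the iterates of $\varphi$.

An operator on a separable Fréchet space is *hypercyclic* if some orbit is dense, and *supercyclic* if the scalar multiples of some orbit are dense. The prefix *weakly* refers to density in the weak topology. The operator is:

- *mixing* if $N(U,V)=\{n:T^nU\cap V\ne\emptyset\}$ is cofinite for all nonempty open $U,V$;
- *chaotic* if it is hypercyclic and its periodic vectors are dense;
- *frequently hypercyclic* if some orbit visits each nonempty open set along a set of positive lower density.

It satisfies the *Frequent Hypercyclicity Criterion* (FHC) if there are a dense set $\mathcal D$ and a map $R:\mathcal D\to\mathcal D$ such that, for all $f\in\mathcal D$, $TRf=f$ and the series $\sum T^nf$ and $\sum R^nf$ converge unconditionally. The FHC implies all the properties above [BG, BGE]. It also yields a strongly mixing invariant probability measure of full support [MP].

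### Previous results

For simply connected plane domains, Bès proved that weak supercyclicity is equivalent to mixing [B]; see also [W] for recent work on the disc. Hypercyclicity on arbitrary plane domains was characterized by Grosse-Erdmann and Mortini [GM] for $\omega=1$, and by Goliński and Przestacki [GP] in general. The latter found frequently hypercyclic weighted operators on $\mathbb C^*$ and on the punctured disc $\mathbb D^*$, where no unweighted operator is even weakly supercyclic [BJM].

Bès and Foster [BF] showed that hypercyclicity implies mixing on every plane domain, and implies the FHC on $\mathbb C^*$ and $\mathbb D^*$. They showed that supercyclicity implies mixing except possibly on $\mathbb D^*$, and conjectured the remaining case. On infinitely connected domains they obtained mixing, but not chaos or frequent hypercyclicity.

Zając [Z] characterized the hypercyclic unweighted operators on Stein manifolds in terms of holomorphic hulls. He asked whether they are always hereditarily hypercyclic, that is, hypercyclic along every subsequence of the integers. This property is equivalent to mixing.

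### New results

Call $\varphi$ *escaping* if, for each compact $K$, $\varphi^n(K)\cap K=\emptyset$ for all large $n$. Call $T$ **admissible** if $\omega$ has no zeros, $\varphi$ is injective and escaping, and $\varphi(X)$ is Runge in $X$. The last condition means that $\mathcal O(X)$ is dense in $\mathcal O(\varphi(X))$.

For admissible $T$, the identifications
$$x\sim\varphi(x),\qquad (x,v)\sim\bigl(\varphi(x),v/\omega(x)\bigr)$$
on $X$ and $X\times\mathbb C$ produce a complex manifold $Y$, the *orbit manifold*, and a holomorphic line bundle $\mathcal L\to Y$ (see Section 3). For $\lambda\in\mathbb C^*$, let $\mathcal L_\lambda$ be the bundle obtained from the weight $\omega/\lambda$.

For any operator $T$ with transpose $T'$, put
$$G(T)=\{\mu:\ p(T')\mu=0\text{ for some polynomial }p\neq0\},\qquad m(T)=\dim G(T).$$
Thus $m(T)$ counts the eigenvalues of $T'$ with algebraic multiplicity.

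**Theorem A.** *Let $X$ be any open Riemann surface and $T=C_{\omega,\varphi}$.*

1. *The following are equivalent:*
   - *(a) $T$ is weakly hypercyclic;*
   - *(b) $T$ satisfies the FHC;*
   - *(c) $T$ is admissible and $m(T)=0$;*
   - *(d) $T$ is admissible and $H^1(Y,\mathcal L_\lambda)=0$ for all $\lambda\in\mathbb C^*$.*
2. *$T$ is weakly supercyclic if and only if it is supercyclic, if and only if it is admissible and $m(T)\le1$.*
3. *Let $T$ be admissible. If $Y$ is noncompact, then $m(T)=0$. If $Y$ is compact of genus $g$, then $\dim\ker(T'-\lambda)=\dim H^1(Y,\mathcal L_\lambda)$ for $\lambda\in\mathbb C^*$. In that case $m(T)=0$ if $\deg\mathcal L\ge2g-1$, and $m(T)=\infty$ if $\deg\mathcal L\le g-1$.*

In particular, an unweighted operator $C_\varphi$ is weakly supercyclic if and only if it satisfies the FHC, if and only if it is admissible and $Y$ is noncompact.

If $X\cong\mathbb C^*$ or $\mathbb D^*$ and $T$ is admissible, we shall see that the coordinate can be chosen so that all orbits tend to $0$. We then write $\operatorname{wind}\omega$ for the winding number of $\omega$ on a small positively oriented circle about $0$.

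**Theorem B.**

1. *Let $X$ be an open Riemann surface of finite genus, for example any plane domain. Then $T$ is weakly supercyclic if and only if it satisfies the FHC. This happens exactly when $T$ is admissible and, in case $X\cong\mathbb C^*$ or $\mathbb D^*$, $\operatorname{wind}\omega>0$.*
2. *There is an open Riemann surface of infinite genus carrying a weighted composition operator that is supercyclic but not hypercyclic.*

The conjecture in [BF] states that $C_{F(1/z),\,az}$ is never supercyclic on $\Omega\setminus\{0\}$, where $F$ is entire, $0<|a|<1$, and $\Omega\ni0$ is simply connected with $a\Omega\subset\Omega$. It follows from B(1): if $F(1/z)$ is zero-free near $0$, its winding number is at most $0$ by the argument principle.

**Theorem C.**

1. *In any dimension, if $T$ is admissible and $Y$ is Stein, then $T$ satisfies the FHC. In particular, if $\varphi$ is an automorphism of a bounded homogeneous domain, every weakly supercyclic $C_{\omega,\varphi}$ satisfies the FHC.*
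2. *For every $N\ge2$ there is $\varphi\in\operatorname{Aut}(\mathbb C^N)$ such that $C_\varphi$ is hypercyclic, but is not hereditarily hypercyclic, mixing, chaotic or frequently hypercyclic.*
3. *There is an automorphism $\varphi$ of $\mathbb C\times(\mathbb C^*)^2$ such that $C_\varphi$ is mixing but not chaotic.*

The proofs do not use the earlier classifications. When $Y$ is Stein, we solve Abel's equation and apply Cartan's Theorem B. When $Y$ is a compact Riemann surface, the main step is a completeness theorem for eigenfunctions (Proposition 4.2). It rests on the recurrence of a linear flow on the Picard torus of $Y$.

## 2. Necessary conditions

The operator $T$ has dense range if and only if $\omega$ is zero-free, $\varphi$ is injective and $\varphi(X)$ is Runge. Indeed, if one of the first two conditions fails, a nontrivial combination of at most two point evaluations annihilates the range. If both hold, $T$ is the restriction map $\mathcal O(X)\to\mathcal O(\varphi(X))$ followed by an isomorphism.

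The next lemma adapts known arguments. The two-point estimate is taken from [BF, Lemma 2.2].

**Lemma 2.1.** *If $T$ is weakly supercyclic, then $T$ has dense range, $m(T)\le1$, and no orbit of $\varphi$ is relatively compact. If also $\dim X=1$, then $T$ is admissible. If $T$ is weakly hypercyclic, then $m(T)=0$.*

*Proof.* Let $f$ be a weakly supercyclic vector. Then $\mathcal O(X)$ is the union of the subspaces $\mathbb Cf$ and $\overline{\operatorname{ran}T}$, so the range is dense.

A finite-dimensional $T'$-invariant subspace $V$ gives a weakly continuous surjection $\mathcal O(X)\to V^*$ that intertwines $T$ with a matrix. No complex matrix of size at least $2$ is supercyclic [H], and none of size $1$ is hypercyclic. This proves both claims about $m(T)$.

The subspace $\{p(T)f:p\text{ a polynomial}\}$ is weakly dense, hence dense. We still get a dense set if we use only those $p\ne0$ that do not vanish at the eigenvalue of $T'$, if there is one. For such $p$, the operator $p(T)$ has dense range and commutes with $T$, so $p(T)f$ is weakly supercyclic. Hence the weakly supercyclic vectors are dense in the original topology.

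Suppose that the orbit of $x$ has compact closure $K$. We have $\varphi(x)\ne x$, since otherwise the $1$-jets at $x$ would give $m(T)\ge2$. Choose a weakly supercyclic $f$ with no zeros on $K$. Then
$$\frac{T^nf(\varphi(x))}{T^nf(x)}=\frac{\omega(\varphi^n(x))\,f(\varphi^{n+1}(x))}{\omega(x)\,f(\varphi^n(x))}$$
is bounded in modulus by a constant $C$. All multiples of the orbit of $f$ therefore lie in the proper weakly closed set $\{h:|h(\varphi(x))|\le C|h(x)|\}$, a contradiction.

Finally, let $\dim X=1$. On a hyperbolic surface, a holomorphic self-map without relatively compact orbits is escaping [Mil, Theorem 5.2]. The other open surfaces are $\mathbb C$ and $\mathbb C^*$. There the injective self-maps without relatively compact orbits are, respectively, $z+b$ with $b\neq0$ and $az$ with $|a|\ne0,1$. These are escaping. ∎

## 3. The orbit manifold

In Sections 3 and 4, $T$ is admissible.

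We use the direct limit construction of iteration theory [C, AB]. Since $\varphi$ is an open embedding, the direct limit $\tilde X$ of $X\xrightarrow{\varphi}X\xrightarrow{\varphi}\cdots$ is a connected complex manifold containing $X$ as an open set. The map $\varphi$ extends to an automorphism $\Phi$, and $\tilde X$ is the increasing union of the sets $\Phi^{-n}(X)$.

Every compact subset of $\tilde X$ is moved into $X$ by a power of $\Phi$. As $\varphi$ is escaping, $\Phi$ generates a free, properly discontinuous action of $\mathbb Z$. Hence $Y=\tilde X/\langle\Phi\rangle$ is a complex manifold, and $\pi:\tilde X\to Y$ is an infinite cyclic covering. We identify objects on $Y$ with their $\Phi$-invariant pullbacks.

The bundle $\mathcal L$ is trivialized by the open subsets of $X$ on which $\pi$ is injective. Its transition functions are locally quotients of finite products of the functions $\omega\circ\varphi^j$. The class $\epsilon(x)$ of $(x,1)$ is a frame of $\pi^*\mathcal L$ over $X$, and $\epsilon\circ\varphi=\omega\epsilon$. Define
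$$E=H^0(\tilde X,\pi^*\mathcal L),\qquad Ss=s\circ\Phi,\qquad Js=(s|_X)/\epsilon .$$
Then $S$ is an invertible operator on the Fréchet space $E$. The map $J:E\to\mathcal O(X)$ is continuous and injective, and $JS=TJ$.

The sections of $\mathcal L_\lambda$ over an open set $V\subset Y$ are the sections $s$ of $\pi^*\mathcal L$ over $\pi^{-1}(V)$ with $s\circ\Phi=\lambda s$. We write $\|s\|_K$ for the supremum norm over $K$ in a fixed Hermitian metric on $\mathcal L$.

**Lemma 3.1.** *$J$ has dense range, and $J'$ maps $G(T)$ isomorphically onto $G(S)$.*

*Proof.* Suppose that $f_n\in\mathcal O(X)$ satisfy $Tf_{n+1}=f_n$ for $n\ge0$. The sections $(f_n\epsilon)\circ\Phi^n$ over $\Phi^{-n}(X)$ glue to some $s\in E$ with $Js=f_0$. Since $T$ has dense range, the abstract Mittag-Leffler theorem says that the initial terms $f_0$ of such sequences are dense.

Hence $J'$ is injective, and it intertwines $T'$ with $S'$. It remains to show that its range contains every finite-dimensional $S'$-invariant subspace $V$. There is a compact $K$ such that all members of $V$ are continuous for $\|\cdot\|_K$. Since $V=(S')^nV$, they are also continuous for $\|\cdot\|_{\Phi^n(K)}$. Choose $n$ with $\Phi^n(K)\subset X$ and apply the Hahn–Banach theorem. ∎

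Put
$$E_0=\Bigl\{s\in E:\ \sum_{n\in\mathbb Z}\|S^ns\|_K<\infty\text{ for every compact }K\Bigr\}.$$
Taking $\mathcal D=JE_0$ and $R=JS^{-1}J^{-1}$, we obtain:
$$\text{if $E_0$ is dense in $E$, then $T$ satisfies the FHC.}\tag{1}$$

There is a smooth function $\tau:\tilde X\to\mathbb R$ with
$$\tau\circ\Phi=\tau+1.$$
To construct it, take a partition of unity on $Y$ subordinate to evenly covered sets, lift each member to one sheet, and add the lifts. This gives $\chi$ with $\sum_n\chi\circ\Phi^n=1$, a locally finite sum. Set $\tau=-\sum_n n\,\chi\circ\Phi^n$.

**Proposition 3.2.** *If $Y$ is Stein, then $T$ satisfies the FHC.*

*Proof.* The form $\bar\partial\tau$ descends to $Y$, where it equals $\bar\partial b$ for a smooth function $b$. Thus $\alpha=\tau-b$ is holomorphic on $\tilde X$ and solves Abel's equation $\alpha\circ\Phi=\alpha+1$. It follows that $(\alpha,\pi):\tilde X\to\mathbb C\times Y$ is a proper injective immersion.

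By Cartan's Theorem B, each $s\in E$ extends to a section of the pullback of $\mathcal L$ to $\mathbb C\times Y$. Expanding in the first variable shows that the sections $\alpha^kv$, with $k\ge0$ and $v\in H^0(Y,\mathcal L)$, span a dense subspace of $E$. For $\delta>0$,
$$S^n\bigl(e^{-\delta\alpha^2}\alpha^kv\bigr)=e^{-\delta(\alpha+n)^2}(\alpha+n)^kv .$$
Hence $e^{-\delta\alpha^2}\alpha^kv\in E_0$. Letting $\delta\to0$ shows that $E_0$ is dense, and (1) applies. ∎

Every noncompact Riemann surface is Stein. In dimension one it therefore remains to treat compact $Y$.

## 4. Compact orbit surfaces

In this section $Y$ is a compact Riemann surface. Its genus $g$ is at least $1$, because it has a connected infinite cyclic cover. The function $\tau$ is proper. By Hodge theory we may add a function on $Y$ to $\tau$ so that $\tau$ becomes harmonic. Then $\beta=\bar\partial\tau$ is an antiholomorphic $1$-form on $Y$. Put
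$$h^1(\lambda)=\dim H^1(Y,\mathcal L_\lambda),\qquad \Sigma=\{\lambda\in\mathbb C^*:h^1(\lambda)>0\}.$$

**Lemma 4.1.** *For $\lambda\in\mathbb C^*$, the range of $S-\lambda$ is closed and has codimension $h^1(\lambda)$. In particular, $\dim\ker(S'-\lambda)=h^1(\lambda)$.*

*Proof.* Let $\mathcal F=\pi_*\pi^*\mathcal L$. Over a small disc in $Y$, sections of $\mathcal F$ are arbitrary two-sided sequences of sections of $\mathcal L$, and $S$ is the shift. So the sequence of sheaves
$$0\to\mathcal L_\lambda\to\mathcal F\xrightarrow{S-\lambda}\mathcal F\to0$$
is exact. The group $H^1(Y,\mathcal F)$ injects into $H^1(\tilde X,\pi^*\mathcal L)$, which vanishes because $\tilde X$ is an open Riemann surface. Hence $E/(S-\lambda)E\cong H^1(Y,\mathcal L_\lambda)$. A range of finite codimension is closed by the open mapping theorem. ∎

Let $\mathcal N=K_Y\otimes\mathcal L^{-1}$, where $K_Y$ is the canonical bundle. For $t\in\mathbb C$ consider the elliptic operators
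$$D_t=\bar\partial+t\beta\ \text{ on }\mathcal L,\qquad A_t=\bar\partial-t\beta\ \text{ on }\mathcal N.$$
They map sections of Sobolev class $W^{1,2}$ to $(0,1)$-forms of class $L^2$, and they are Fredholm. We regard $\mathcal N$-valued $(0,1)$-forms as $\mathcal L^{-1}$-valued $2$-forms. By Stokes' theorem, $-A_t$ is the transpose of $D_t$. Thus
$$\operatorname{ran}A_t=\Bigl\{\eta:\int_Yv\,\eta=0\text{ for all }v\in\ker D_t\Bigr\}.\tag{2}$$

Multiplication by $e^{t\tau}$ identifies $D_t$ with the $\bar\partial$-operator of $\mathcal L_\lambda$, where $\lambda=e^t$. In particular $\deg\mathcal L_\lambda=\deg\mathcal L$. By duality and Riemann–Roch,
$$\ker(S-\lambda)=e^{t\tau}\ker D_t,\qquad \dim\ker A_t=h^1(\lambda),\qquad \dim\ker D_t=h^1(\lambda)+\deg\mathcal L+1-g.\tag{3}$$

**Proposition 4.2.** *Suppose that $\Sigma$ is finite. If $\mu\in E'$ vanishes on $\ker(S-\lambda)$ for every $\lambda\notin\Sigma$ with $|\lambda|=1$, then $\mu\in G(S)$.*

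*Proof.* **Step 1: the Floquet transform.** This transform is standard for periodic elliptic equations; see [K].

The topology of $E$ is that of $L^2_{\rm loc}$. Hence $\mu(s)=\int_{\tilde X}s\,\nu$ for some compactly supported $\pi^*\mathcal L^{-1}$-valued $2$-form $\nu$ of class $L^2$. Put
$$\hat\nu(t)=\sum_{n\in\mathbb Z}(\Phi^n)^*(e^{t\tau}\nu)=e^{t\tau}\sum_{n\in\mathbb Z}e^{nt}(\Phi^n)^*\nu .$$
The sum is locally finite and defines a form on $Y$. It is an entire function of $t$, and for some constants $C,M$,
$$\|\hat\nu(t)\|_{L^2}\le Ce^{M|\operatorname{Re}t|},\qquad \hat\nu(t+2\pi i)=e^{2\pi i\tau}\hat\nu(t).\tag{4}$$
The functional $S'\mu$ is represented by $(\Phi^{-1})^*\nu$, whose transform is $e^t\hat\nu(t)$.

For $v\in\ker D_t$ we have $\int_Yv\,\hat\nu(t)=\mu(e^{t\tau}v)$. By (2), (3) and the hypothesis, $\hat\nu(t)\in\operatorname{ran}A_t$ for all $t\in i\mathbb R$ outside a discrete set.

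**Step 2: solving $A_tu(t)=\hat\nu(t)$.** Fix $t_0$ with $e^{t_0}\notin\Sigma$, and let $B$ be a bounded left inverse of $A_{t_0}$. Then $BA_t=I-(t-t_0)B\beta$, and $B\beta$ is compact on $W^{1,2}$. Hence
$$u(t)=(BA_t)^{-1}B\hat\nu(t)$$
is meromorphic on $\mathbb C$. By Step 1, $A_tu(t)=\hat\nu(t)$ on the imaginary axis outside a discrete set. So this equation holds identically.

At a pole $t_1$, the leading Laurent coefficient of $u$ lies in $\ker A_{t_1}$, so $e^{t_1}\in\Sigma$. Moreover $A_{t+2\pi i}(e^{2\pi i\tau}w)=e^{2\pi i\tau}A_tw$, and $A_t$ is injective when $e^t\notin\Sigma$. Therefore
$$u(t+2\pi i)=e^{2\pi i\tau}u(t).\tag{5}$$
Since $\Sigma$ is finite, there is a polynomial $p\neq0$ such that $p(e^t)u(t)$ is entire.

Replace $\mu$ by $p(S')\mu$. This multiplies $\hat\nu$ and $u$ by $p(e^t)$ and preserves (4), with new constants, and (5). We may thus assume that $u$ is entire, and we must show that $\mu=0$.

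**Step 3: a bound from recurrence.** Choose $\sigma\in\mathbb R$ such that the circle $|\lambda|=e^\sigma$ misses $\Sigma$, and let $\Gamma=\sigma+i[0,2\pi]$. By compactness of $\Gamma$, there is $C_0$ with
$$\|w\|_{L^2}\le C_0\|A_tw\|_{L^2}\qquad(t\in\Gamma,\ w\in W^{1,2}).\tag{6}$$

If $\theta$ is a real harmonic $1$-form on $Y$ with integer periods, then $\chi=\exp(2\pi i\int\theta)$ is a unimodular function on $Y$, and $\bar\partial\chi/\chi=2\pi i\,\theta^{0,1}$. The forms so obtained make up a lattice of full rank $2g$ in the space of antiholomorphic $1$-forms.

The quotient by this lattice is a compact torus, so the multiples of $\beta$ return arbitrarily close to $0$ in it. Hence there are $r_j\to+\infty$ and smooth unimodular functions $\chi_j$ with
$$\varepsilon_j:=r_j\beta-\bar\partial\chi_j/\chi_j\longrightarrow0\quad\text{uniformly on }Y.$$
A direct computation gives
$$A_{t\pm r_j}(\chi_j^{\pm1}w)=\chi_j^{\pm1}(A_t\mp\varepsilon_j)w .$$
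So for large $j$, (6) holds on the segments $\Gamma\pm r_j$ with constant $2C_0$. By (4),
$$\|u(t)\|_{L^2}\le C_1e^{Mr_j}\qquad(t\in\Gamma\pm r_j),\tag{7}$$
with $C_1$ independent of $j$.

**Step 4: inverting the transform.** By (5), $e^{-t\tau}u(t)$ is a $2\pi i$-periodic entire function with values in $W^{1,2}_{\rm loc}(\tilde X,\pi^*\mathcal N)$. Expand it as $\sum_{n\in\mathbb Z}e^{nt}u_n$.

Pulling back by $\Phi$ multiplies this function by $e^{-t}$, so $u_n=(\Phi^n)^*u_0$. Applying $\bar\partial$ to it gives $e^{-t\tau}\hat\nu(t)=\sum_n e^{nt}(\Phi^n)^*\nu$, so $\bar\partial u_0=\nu$.

Let $Q=\{0\le\tau\le1\}$. Computing the Fourier coefficients on $\Gamma\pm r_j$ and using (7), we get, for both signs,
$$\|u_n\|_{L^2(Q)}\le C_2\,e^{(M+1)r_j}\,e^{-n(\sigma\pm r_j)}.$$
Letting $j\to\infty$ shows that $u_n=0$ on $Q$ whenever $|n|>M+1$. Thus $u_0$ vanishes on $\Phi^n(Q)$ for these $n$, so it has compact support. For every $s\in E$, Stokes' theorem now gives
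$$\mu(s)=\int_{\tilde X}s\,\bar\partial u_0=\int_{\tilde X}d(su_0)=0.\qquad∎$$

The next lemma uses the method of unimodular eigenvector fields of Bayart and Grivaux [BG].

**Lemma 4.3.** *If $|\lambda|=1$ and $\lambda\notin\Sigma$, then $\ker(S-\lambda)\subset\overline{E_0}$.*

*Proof.* Write $\lambda=e^{i\theta_0}$. The operator $D_{i\theta_0}$ is onto; let $B$ be a bounded right inverse. Then $D_{i\theta}=D_{i\theta_0}\bigl(I+i(\theta-\theta_0)B\beta\bigr)$. For $v\in\ker D_{i\theta_0}$ and real $\theta$ near $\theta_0$, put
$$s(\theta)=e^{i\theta\tau}\bigl(I+i(\theta-\theta_0)B\beta\bigr)^{-1}v .$$
This is a smooth curve in $E$ with $Ss(\theta)=e^{i\theta}s(\theta)$. By (3), $s(\theta_0)$ is an arbitrary element of $\ker(S-\lambda)$.

For a smooth function $\rho$ supported near $\theta_0$, let $s_\rho=\int\rho(\theta)s(\theta)\,d\theta$. Then $S^ns_\rho=\int e^{in\theta}\rho(\theta)s(\theta)\,d\theta$. Two integrations by parts give $\|S^ns_\rho\|_K=O(n^{-2})$, so $s_\rho\in E_0$. Now let $\rho$ run through an approximate identity at $\theta_0$. ∎

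Combining Proposition 4.2 and Lemma 4.3, we obtain:
$$\text{if $\Sigma$ is finite, then }E_0^{\perp}\subset G(S).\tag{8}$$

## 5. Proofs of Theorems A and B

### Proof of Theorem A

*Part 1.* The implication (b)⇒(a) is clear, and (a)⇒(c) is Lemma 2.1. So let $T$ be admissible.

If $Y$ is noncompact, (b) holds by Proposition 3.2 and (d) holds by Cartan's Theorem B. Hence all four conditions hold.

If $Y$ is compact, Lemmas 3.1 and 4.1 show that (c) and (d) are both equivalent to $G(S)=0$. In that case $\Sigma=\emptyset$, so $E_0$ is dense by (8), and (b) follows from (1).

*Part 2.* By Lemma 2.1 and part 1, it suffices to show that an admissible $T$ with $m(T)=1$ is supercyclic. Here $Y$ is compact. The eigenvalue of $T'$ is nonzero, so after multiplying $\omega$ by a constant we may assume that it is $1$. Then $\Sigma=\{1\}$ and $G(S)=\mathbb C\mu$, where $\mu\neq0$ and $S'\mu=\mu$. Put $H=\ker\mu$.

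For $s\in E_0$ we have $\mu(s)=\mu(S^ns)\to0$. Together with (8), this gives $\overline{E_0}=H$. So $S|_H$ satisfies the FHC and has a hypercyclic vector $h$.

By Lemma 4.1, $S-1$ has closed range. If $\mu$ vanished on $\ker(S-1)$, the open mapping and Hahn–Banach theorems would give $\mu=(S'-1)\mu_1$ for some $\mu_1\in E'$. Then $\mu_1\in G(S)=\mathbb C\mu$, which forces $\mu=0$. Hence there is $s_0$ with $Ss_0=s_0$ and $\mu(s_0)=1$.

The orbit $S^n(s_0+h)=s_0+S^nh$ is dense in the hyperplane $\{\mu=1\}$. Thus $s_0+h$ is supercyclic for $S$, and $J(s_0+h)$ is supercyclic for $T$.

*Part 3.* The noncompact case was treated in part 1. The formula for $\dim\ker(T'-\lambda)$ follows from Lemmas 3.1 and 4.1. If $\deg\mathcal L\ge2g-1$, then $\Sigma=\emptyset$ by Serre duality.

Let $\deg\mathcal L\le g-1$, and suppose that $\Sigma$ is finite. By (3), $\ker(S-\lambda)=0$ for $\lambda\notin\Sigma$. Proposition 4.2 then gives $G(S)=E'$. But the iterates of a point evaluation under $S'$ are linearly independent, since sections on the open surface $\tilde X$ interpolate on finite sets. This contradiction shows that $\Sigma$ is infinite, so $m(T)=\infty$. ∎

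### Proof of Theorem B(1)

By Lemma 2.1 we may assume that $T$ is admissible. We prove two facts:

- if $Y$ is compact, then $X\cong\mathbb C^*$ or $\mathbb D^*$;
- on these two surfaces, $Y$ is a torus and $\deg\mathcal L=\operatorname{wind}\omega$.

The theorem then follows from Theorem A, because for $g=1$ the two degree ranges in A(3) cover all integers.

Suppose that $Y$ is compact. The covering $\pi$ is defined by a surjection $H_1(Y,\mathbb Z)\to\mathbb Z$. Any such surjection is the intersection number with some nonseparating simple closed curve $c$. If $g\ge2$, then $Y\setminus c$ contains a compact torus with one hole. It lifts to pairwise disjoint copies in $\tilde X$, and infinitely many of these lie in $X$. This is impossible in finite genus, so $g=1$.

We may therefore take $\tilde X=\mathbb C^*$ and $\Phi(z)=az$ with $0<|a|<1$. All sufficiently high forward images of the annulus $\{|a|\le|z|\le1\}$ lie in $X$, so $X$ contains a punctured disc about $0$. The bundle $\pi^*\mathcal L$ is trivial, so Lemma 3.1 says that $X$ is Runge in $\mathbb C^*$. Hence $\mathbb C^*\setminus X$ has no compact component, and $X\cup\{0\}$ is simply connected. Thus $X\cong\mathbb C^*$ or $\mathbb D^*$.

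Conversely, if $X=\mathbb C^*$, then $\varphi(z)=az$ with $|a|\ne1$. Replacing $z$ by $1/z$ if necessary, we have $|a|<1$. If $X=\mathbb D^*$, then $\varphi$ extends to an injective self-map of $\mathbb D$. If $\varphi(0)\ne0$, every $f\circ\varphi$ would extend across $0$, contrary to the Runge condition. So $\varphi(0)=0$. Since $\varphi$ is escaping, Schwarz's lemma gives $0<|\varphi'(0)|<1$.

In both cases all orbits tend to $0$, and by Koenigs' theorem $\varphi(z)=az$ in a local coordinate. Hence $Y=\mathbb C^*/a^{\mathbb Z}$.

A nonzero meromorphic section of $\mathcal L$ is represented near the puncture by a meromorphic function $f$ with $f(z)=\omega(z)f(az)$. For a generic small $r$, $\deg\mathcal L$ is the number of zeros minus the number of poles of $f$ in $|a|r<|z|<r$. By the argument principle this is the winding number of $f(z)/f(az)=\omega(z)$ on $|z|=r$. ∎

### Proof of Theorem B(2)

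Let $Y$ be a compact Riemann surface of genus at least $2$ with no nonconstant holomorphic map to an elliptic curve. Any such surface with simple Jacobian will do. Let $X\to Y$ be a connected infinite cyclic cover, with deck group generated by $\varphi$.

Choose a zero-free holomorphic $1$-form $\kappa$ on the open surface $X$, and put $\omega=\varphi^*\kappa/\kappa$. Then $T$ is admissible and $\mathcal L=K_Y$. Multiplication by $\kappa$ identifies $T$ with the pullback $\varphi^*$ on holomorphic $1$-forms.

Here $\mathcal N$ is trivial. So by (3), $h^1(\lambda)$ is the dimension of the space of $f\in\mathcal O(X)$ with $f\circ\varphi=\lambda^{-1}f$. A nonzero such $f$ is a section of a line bundle of degree $0$ on $Y$, so it has no zeros. If $|\lambda|\ne1$, it would induce a nonconstant map $Y\to\mathbb C^*/\lambda^{\mathbb Z}$, which is excluded. If $|\lambda|=1$, then $|f|$ attains its maximum, so $f$ is constant and $\lambda=1$. Thus $T'$ has exactly one eigenvector up to scalars.

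Let $\gamma$ be a regular level set of $\tau$, oriented as the boundary of the sublevel set, and put $\mu(\eta)=\int_\gamma\eta$. By Stokes' theorem, $T'\mu=\mu$. The holomorphic form $\partial\tau$ is fixed by $T$, and
$$\mu(\partial\tau)=\tfrac i2\int_\gamma *d\tau\ne0 .$$
So $\mu$ is that eigenvector, and it is not in the range of $T'-1$. Hence $m(T)=1$. By Theorem A, $T$ is supercyclic but not hypercyclic. By B(1), $X$ has infinite genus. ∎

## 6. Several variables

### Proof of Theorem C(1)

The first statement is Proposition 3.2. Now let $\varphi$ be an automorphism of a bounded homogeneous domain $X$, and let $C_{\omega,\varphi}$ be weakly supercyclic. By Lemma 2.1, $\omega$ is zero-free and no orbit is relatively compact.

By H. Cartan's theorem, $\operatorname{Aut}(X)$ is a Lie group acting properly. A cyclic subgroup of a Lie group is either relatively compact or infinite and discrete. So $\langle\varphi\rangle$ is infinite and discrete, $\varphi$ is escaping, and $T$ is admissible. Miebach [Mie] proved that the quotient of a bounded homogeneous domain by a discrete cyclic group of automorphisms is Stein. Hence Proposition 3.2 applies. ∎

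The remaining two parts use the following lemma.

**Lemma 6.1.** *Let $\varphi\in\operatorname{Aut}(X)$. If some $\alpha\in\mathcal O(X)$ satisfies $\alpha\circ\varphi^n/n\to1$ locally uniformly, then $C_\varphi$ is mixing.*

*Proof.* Fix a compact $K$ and $f_1,f_2\in\mathcal O(X)$. For every large $n$, we have $|\alpha/n|\le\frac14$ on $K$ and $|\alpha/n-1|\le\frac14$ on $\varphi^n(K)$. By Runge's theorem there are polynomials $p_k$ tending uniformly to $0$ on $\{|z|\le\frac14\}$ and to $1$ on $\{|z-1|\le\frac14\}$. Put
$$F_k=f_1+p_k(\alpha/n)\,(f_2\circ\varphi^{-n}-f_1).$$
As $k\to\infty$, $F_k\to f_1$ and $F_k\circ\varphi^n\to f_2$ uniformly on $K$. ∎

### Proof of Theorem C(2)

We use approximation by conjugation over a Liouville rotation, in the spirit of Anosov and Katok [AK]. Fix $a$ with $|a|=1$, not a root of unity, such that $\liminf_q|a^q-1|^{1/q}=0$. A generic point of the circle has this property.

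Let $\mathcal H$ be the Fréchet space of entire functions $h$ of one variable with $h(0)=0$. For $h\in\mathcal H$ define an automorphism of $\mathbb C\times\mathbb C\times\mathbb C^{N-2}$ by
$$\varphi_h(z,w,\zeta)=\bigl(az,\ e^{h(z)}(w+1),\ \zeta\bigr).$$
We show that a generic $h$ has the required properties.

Put $h_n(z)=\sum_{j=0}^{n-1}h(a^jz)$ and $B^h_n=\sum_{j=0}^{n-1}e^{-h_j}$. By induction,
$$\varphi_h^n(z,w,\zeta)=\bigl(a^nz,\ e^{h_n(z)}(w+B_n^h(z)),\ \zeta\bigr).\tag{9}$$
Every polynomial $h\in\mathcal H$ can be written as $h(z)=P(z)-P(az)$ with a polynomial $P\in\mathcal H$. In that case
$$e^{P(z)}B_n^h(z)=\sum_{j=0}^{n-1}e^{P(a^jz)}.\tag{10}$$

**Step 1: $C_{\varphi_h}$ is hypercyclic for generic $h$.** Let $h$ be a polynomial, and put $\alpha=e^{P(z)}w$. By (9) and (10),
$$\alpha\circ\varphi_h^n=\alpha+\sum_{j<n}e^{P(a^jz)}.$$
Expand $e^P$ in its Taylor series. Since $P(0)=0$ and $\frac1n\sum_{j<n}a^{jk}\to0$ for each $k\ge1$, we get $\alpha\circ\varphi_h^n/n\to1$ locally uniformly. So $C_{\varphi_h}$ is mixing by Lemma 6.1.

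For nonempty open $U,V\subset\mathcal O(\mathbb C^N)$, consider the set of $h$ such that $C_{\varphi_h}^nU\cap V\neq\emptyset$ for some $n$. It is open in $\mathcal H$, and it is dense because it contains the polynomials. Let $U,V$ run through a countable base. By Birkhoff's transitivity theorem, $C_{\varphi_h}$ is hypercyclic for a residual set of $h$.

**Step 2: long runs of returns are generic.** Let $\mathcal V_k$ be the set of $h$ such that, for some $n\ge1$, each of $B^h_n,\dots,B^h_{n+k}$ has a zero in $\mathbb D$. Since $B_n^h(0)=n\neq0$, this set is open by Hurwitz's theorem. To prove that it is dense, we approximate a given polynomial $h(z)=P(z)-P(az)$.

Let $q\to\infty$ along a sequence on which $\varepsilon_q=|a^q-1|^{1/q}\to0$. Write $a^q=e^{i\delta_q}$ with $0\ne\delta_q\to0$. Passing to a subsequence, assume that all $\delta_q$ have the same sign $\pm$. Put
$$R_q=\varepsilon_q^{-1/2},\quad P_q(z)=P(z)+(R_qz)^q,\quad h^{(q)}(z)=P_q(z)-P_q(az),\quad n_q=\lfloor\pi/|\delta_q|\rfloor .$$
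Then $|h^{(q)}(z)-h(z)|=(\varepsilon_q^{1/2}|z|)^q$, so $h^{(q)}\to h$ in $\mathcal H$.

Consider the entire function
$$F(\xi)=\int_0^1\exp(e^{\pm i\pi s}\xi)\,ds .$$
It has exponential type, and $F(0)=1$, $F'(0)\ne0$, $F''(0)=0$. So it is not of the form $e^{c\xi}$. By Hadamard's factorization theorem it has a zero $\xi_0\ne0$.

On a small disc $\Delta$ about $\xi_0$, choose a holomorphic branch $z_q(\xi)=\xi^{1/q}/R_q$. Then $z_q\to0$ uniformly on $\Delta$. Fix $0\le l\le k$ and let $n=n_q+l$. By (10),
$$\frac1n\,e^{P_q(z_q(\xi))}B_n^{h^{(q)}}(z_q(\xi))=\frac1n\sum_{j=0}^{n-1}e^{P(a^jz_q(\xi))}\exp(e^{ij\delta_q}\xi).$$
The factors $e^{P(a^jz_q(\xi))}$ tend to $1$ uniformly in $j$ and $\xi$, and $n\delta_q\to\pm\pi$. By convergence of Riemann sums, the right side tends to $F$ uniformly on $\Delta$. By Hurwitz's theorem, $B_n^{h^{(q)}}$ has a zero in $z_q(\Delta)\subset\mathbb D$ for large $q$. Hence $h^{(q)}\in\mathcal V_k$ for large $q$, and $\mathcal V_k$ is dense.

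**Step 3: conclusion.** By Baire's theorem there is $h\in\bigcap_k\mathcal V_k$ for which $T=C_{\varphi_h}$ is hypercyclic. Let $K=\overline{\mathbb D}\times\{0\}\subset\mathbb C^N$. By (9), the set
$$Z=\{n:\varphi_h^n(K)\cap K\ne\emptyset\}$$
contains arbitrarily long intervals.

For $n\in Z$ and any $f$, we have $\min_K|T^nf|\le\max_K|f|$. So $\{T^nf:n\in Z\}$ is never dense, and $T$ is not hereditarily hypercyclic.

Let $U=\{f:\max_K|f|<1\}$ and $V=\{f:\min_K|f|>1\}$. The same inequality shows that $N(U,V)$ misses $Z$, so $N(U,V)$ has unbounded gaps. In particular $T$ is not mixing.

Finally, choose $n_0$ such that $U_0=U\cap T^{-n_0}V$ is nonempty. If $T$ were chaotic or frequently hypercyclic, some orbit would visit $U_0$ along a set $\Lambda$ of positive lower density. Then $n_0+((\Lambda-\Lambda)\cap\mathbb N)\subset N(U,V)$. But the difference set of a set of positive density has bounded gaps, a contradiction. ∎

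### Proof of Theorem C(3)

The example is modelled on the counterexamples to the Serre problem in [CL, Za]. On $\mathbb C\times(\mathbb C^*)^2$ let
$$\varphi(z,w_1,w_2)=(z+1,\ w_1^2w_2,\ w_1w_2),\qquad A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
By Lemma 6.1 with $\alpha=z$, the operator $C_\varphi$ is mixing.

Suppose that $f=\sum_{\ell\in\mathbb Z^2}f_\ell(z)w^\ell$ satisfies $f\circ\varphi^k=f$ for some $k\ge1$. Then
$$f_\ell(z+nk)=f_{A^{nk}\ell}(z)\qquad(n\in\mathbb Z).$$
Cauchy's estimates give $|f_\ell(z)|\le C_Re^{-|\ell|}$ for all $\ell$ and $|z|\le R$. Fix $\ell\ne0$. The matrix $A$ has eigenvalues $(3\pm\sqrt5)/2$ and irrational eigenlines, so $|A^n\ell|\ge c\,2^{|n|}$ for some $c>0$. Hence, for some $C,c'>0$,
$$|f_\ell(z)|\le C\exp\bigl(-c'\,2^{|\operatorname{Re}z|}\bigr)\qquad(|\operatorname{Im}z|\le\pi).$$

For any $M>0$, the function $f_\ell(z)\exp(M\cosh(z/2))$ is bounded by $C$ on the edges of this strip. It tends to $0$ at both ends, because $\log2>\frac12$. By the maximum principle, $|f_\ell|\le Ce^{-M}$ on $\mathbb R$. Since $M$ is arbitrary, $f_\ell=0$.

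Thus every periodic vector depends on $z$ alone, and $C_\varphi$ is not chaotic. ∎
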